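\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{On the moment problem for powers of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a real-valued L\'evy process, possibly killed, and let
\[
 I_T=\int_0^T e^{-\xi_t}\,\dd t,\qquad 0<T\leq\infty .
\]
Minchev \cite{Min26} recently proved the conjecture of Bertoin and Yor that $1/I_\infty$ is moment-determinate only if $\xi$ has no positive jumps. We decide the determinacy of $I_T^r$ for every process, every horizon and every real $r\neq0$. Whenever the moments are finite, determinacy is equivalent to Carleman's condition, and to the divergence of an explicit series in the Laplace exponent of $\xi$.

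The proof uses the time of a single jump, of either sign, to turn lower bounds on probabilities into lower bounds on densities. We also find the optimal constant in the lognormal bound near zero, and we prove the Bertoin--Yor dichotomy for the marginals of the associated self-similar Markov process.
\end{abstract}

\section{Introduction}

Let $\xi$ be a real-valued L\'evy process with Gaussian coefficient $\sigma\geq0$, L\'evy measure $\Pi$ and Laplace exponent
\[
 \psi(q)=\log\E(e^{q\xi_1})\in(-\infty,\infty],\qquad\text{for }q\in\mathbb R .
\]
Let $\zeta$ be an independent exponential time of rate $\kappa\geq0$, with $\zeta=\infty$ if $\kappa=0$, and put
\[
 I_T=\int_0^{T\wedge\zeta}e^{-\xi_t}\,\dd t,\qquad\text{for }0<T\leq\infty .
\]
When $T=\infty$ and $\kappa=0$ we assume that $\xi$ drifts to $+\infty$, which is the condition for $I_\infty$ to be finite. A positive random variable with finite moments is called \emph{determinate} if no other law on $[0,\infty)$ has the same moments.

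Under the hypothesis
\begin{equation}\label{eq:standing}
 \kappa=0,\qquad \psi(q)<\infty\ \text{ for all }q>0,\qquad \E(\xi_1)>0,
\end{equation}
Bertoin and Yor \cite{BY02} found that
\begin{equation}\label{eq:BY}
 \E(I_\infty^{-n})=\E(\xi_1)\prod_{k=1}^{n-1}\frac{\psi(k)}{k},\qquad\text{for }n\geq1 .
\end{equation}
They deduced that $1/I_\infty$ is determinate if $\xi$ has no positive jumps, and conjectured the converse. Minchev \cite{Min26} proved the conjecture by showing that positive jumps force a density of at least $c_1\exp(-c_2\log^2y)$ near zero. His bound makes every negative power of $I_\infty$ indeterminate in that case.

Other cases are known in part. For a subordinator, $I_\infty$ itself is determinate; see the surveys \cite{BY05,MS25}. H\"orfelt \cite{Hor05} proved that the integral of geometric Brownian motion over a finite interval is indeterminate. Without positive jumps, the size-biased version of $1/I_\infty$ has moments $\varphi(1)\cdots\varphi(n)$, where $\varphi(q)=\psi(q)/q$ is a Bernstein function. Patie and Vaidyanathan \cite[Theorem~2.2]{PV18} showed that its $\rho$th power is determinate for $\rho<2/\beta$ and indeterminate for $\rho>2/\delta$, where $\beta$ and $\delta$ are the upper and lower indices of $\varphi$. They also settled the critical power under further conditions. Simon \cite{Sim18} showed that Carleman's condition is necessary for such variables when their logarithm is self-decomposable.

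This note gives one criterion for all processes, horizons and powers. For $p\neq0$, define
\[
 N(p)=\int_0^T\exp\Big(t\,\frac{\psi(-p)-\kappa}{p}\Big)\,\dd t .
\]
For $p\geq1$ the integrand is the $L^p$ norm of $e^{-\xi_t}\1_{\{t<\zeta\}}$, so $N(p)$ is the bound on $\|I_T\|_p$ given by Minkowski's inequality. Our main result says that this bound, followed by Carleman's criterion, detects every determinate case.

\begin{theorem}\label{thm:main}
Let $r\neq0$, and suppose that $I_T^r$ has finite moments of all orders. Then
\[
 I_T^r\text{ is determinate}
 \iff \sum_{n\geq1}\E(I_T^{rn})^{-1/(2n)}=\infty
 \iff \sum_{n\geq1}N(rn)^{-r/2}=\infty .
\]
\end{theorem}

The hypothesis and the last series can be made explicit.

\begin{corollary}\label{cor:explicit}
\begin{enumerate}
\item[(i)] Let $r=-\rho<0$ and $0<T\leq\infty$. All moments of $I_T^{-\rho}$ are finite if and only if $\kappa=0$ and $\psi(q)<\infty$ for all $q>0$. In that case
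\[
 I_T^{-\rho}\text{ is determinate}\iff\sum_{n\geq1}\Big(1\vee\frac{\psi(n)}n\Big)^{-\rho/2}=\infty .
\]
\item[(ii)] Let $r>0$ and $T=\infty$. All moments of $I_\infty^r$ are finite if and only if $\xi$ is non-decreasing. In that case, with $\phi(q)=\kappa-\psi(-q)$,
\[
 I_\infty^{r}\text{ is determinate}\iff\sum_{n\geq1}\Big(\frac{\phi(n)}n\Big)^{r/2}=\infty .
\]
\item[(iii)] Let $r>0$ and $T<\infty$. All moments of $I_T^r$ are finite if and only if $\psi(-q)<\infty$ for all $q>0$. In that case, with $\theta_n=1\vee(\psi(-n)/n)$,
\[
 I_T^{r}\text{ is determinate}\iff\sum_{n\geq1}\big(\theta_ne^{-T\theta_n}\big)^{r/2}=\infty .
\]
\end{enumerate}
\end{corollary}

The theorem of \cite{Min26} is the case $\rho=1$, $T=\infty$ of (i). More generally, for $0<\rho\leq2$ and any horizon, $I_T^{-\rho}$ is determinate exactly when $\xi$ has no positive jumps. Brownian motion shows that this range cannot be enlarged. Without positive jumps the critical power is always $2/\delta$, where $\delta$ is the lower index of $\psi(q)/q$, and the series decides the critical case too. For instance, if $\psi(q)\asymp q^\alpha(\log q)^\gamma$ with $1<\alpha<2$, then $I_T^{-2/(\alpha-1)}$ is determinate if and only if $\gamma\leq\alpha-1$. In (iii) the answer can depend on the horizon. For the spectrally positive $1$-stable process with $\psi(-q)=q\log q$, the variable $I_T^r$ is determinate if and only if $rT\leq2$.

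The law of $I_T$ need not be absolutely continuous, so we work with
\[
 f_T(y)=\liminf_{h\downarrow0}\frac{\Prob(|I_T-y|\leq h)}{2h},\qquad\text{for }y>0 .
\]
By Lebesgue's differentiation theorem, $f_T$ is a density of the absolutely continuous part of the law. The next result identifies the best constant in the bound of \cite[Proposition~3.1]{Min26}. It needs no moment assumption.

\begin{theorem}\label{thm:constant}
Let $\kappa=0$ and $\Pi((0,\infty))>0$, and let $b\in(0,\infty]$ be the supremum of the support of $\Pi$. Then, for $0<T\leq\infty$,
\[
 \lim_{y\downarrow0}\frac{\log\Prob(I_T\leq y)}{\log^2y}
 =\liminf_{y\downarrow0}\frac{\log f_T(y)}{\log^2y}=-\frac1{2b}.
\]
\end{theorem}

Bertoin and Yor also considered the self-similar Markov process started from $x>0$ and given by Lamperti's representation
\[
 Z_t=xe^{\xi_{\tau(t)}},\qquad\text{where}\quad x\int_0^{\tau(t)}e^{\xi_s}\,\dd s=t .
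\]
Under \eqref{eq:standing} they proved in \cite{BY02} that
\begin{equation}\label{eq:BYZ}
 \E(Z_t^n)=x^n+\sum_{l=1}^n\frac{\psi(n)\cdots\psi(n-l+1)}{l!}\,x^{n-l}t^l,
\end{equation}
and that $Z_t$ is determinate if $\xi$ has no positive jumps. The converse holds here as well, although the law of $Z_t$ may be discrete.

\begin{theorem}\label{thm:pssmp}
Assume \eqref{eq:standing}, and let $x,t>0$. If $\Pi((0,\infty))>0$, then $Z_t^r$ is indeterminate for every $r>1/2$. In particular, $Z_t$ is determinate if and only if $\xi$ has no positive jumps. The bound $1/2$ is optimal: if $\xi$ is a standard Poisson process, then $Z_t^r$ is determinate for $0<r\leq1/2$.
\end{theorem}

In the Poisson example Carleman's condition fails for every power, by \eqref{eq:BYZ}. Thus the first equivalence in Theorem~\ref{thm:main} has no analogue for $Z_t$. We do not classify all powers of $Z_t$.

The work in Theorem~\ref{thm:main} lies in proving indeterminacy, and the idea is as follows. Suppose that $\xi$ stays close to zero during a time $R$ of order $y$, except for one jump of size $x$. As the jump time runs through $[0,R]$, the integral over this window moves at bounded speed between roughly $e^{-x}R$ and $R$. If the rest of the functional is at most $\eps y$, then $I_T$ sweeps across $y$. This bounds $f_T(y)$ from below by a product of two probabilities, and we estimate these with only a constant factor lost in the exponent. Such precision is enough for Krein's criterion, even at a critical power. For large values on a finite horizon, we place the window at the end of the time interval and use an Esscher transform before it.

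\subsection{Use of AI tools and of earlier ideas}

This note was written by an AI model. Using a jump time as a smooth coordinate goes back to Bertoin, Lindner and Maller \cite{BLM08}. Its combination with Krein's criterion for subdensities is due to Minchev \cite{Min26}, and the jump case of Proposition~\ref{prop:lognormal} adapts his construction with a group of jumps. Gaussian arguments were combined with Krein's criterion in \cite{Hor05}.

\section{A Krein criterion and a crossing estimate}

Throughout, $c$ and $C$ are positive constants that may change from line to line. We use Krein's criterion in the following form; see \cite{Ped98}, \cite[Theorem~4]{Lin17} and \cite[Proposition~2.1]{Min26}. A law on $(0,\infty)$ with finite moments is indeterminate if it dominates a measure $g(x)\,\dd x$ such that $\int^\infty-x^{-2}\log g(x^2)\,\dd x$ converges at infinity.

For $\rho>0$, call a measurable function $H:[u_0,\infty)\to[0,\infty)$ \emph{$\rho$-admissible} if
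\[
 \int_{u_0}^\infty H(u)e^{-\rho u/2}\,\dd u<\infty .
\]
Powers of $u$ are admissible. So are sums of admissible functions and, by Fubini's theorem, their primitives $\int_{u_0}^uH$. Moreover,
\begin{equation}\label{eq:inverse}
 \sum_{n\geq n_0}e^{-\rho w_n/2}<\infty
 \quad\Longrightarrow\quad
 \nu(u)=\min\{n\geq n_0:w_n\geq u\}\ \text{ is $\rho$-admissible},
\end{equation}
because $\nu(u)\leq n_0+\sum_n\1_{\{w_n<u\}}$.

\begin{proposition}[Krein criterion on the logarithmic scale]\label{prop:krein}
Let $I_T^r$ have finite moments, and let $\pm$ be the sign of $r$. If $-\log f_T(e^{\pm u})$ is bounded above for large $u$ by an $|r|$-admissible function, then $I_T^r$ is indeterminate.
\end{proposition}

\begin{proof}
Put $\rho=|r|$. On a half-line, the law of $\pm\log I_T$ dominates $e^{-H(u)}\,\dd u$ for some $\rho$-admissible $H$, since the Jacobian adds at most $u$ to the exponent. Hence the law of $I_T^r$ dominates $g(x)\,\dd x$, where $g(x)=(\rho x)^{-1}\exp(-H(\rho^{-1}\log x))$ for large $x$. The substitution $x=e^{\rho u/2}$ shows that Krein's integral converges.
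\end{proof}

\begin{proposition}[Crossing estimate]\label{prop:cross}
Let $J$ be a compact interval and $Q$ a finite measure of total mass $|Q|$. Suppose that the law of $I_T$ dominates the image of $\Leb|_J\otimes Q$ under a measurable map $(t,\omega)\mapsto F_\omega(t)$. If each $F_\omega$ is $D$-Lipschitz, and $y$ lies strictly between its values at the endpoints of $J$, then $f_T(y)\geq|Q|/D$.
\end{proposition}

\begin{proof}
Fix $\omega$. For small $h$, the function $F_\omega$ maps $\{t:|F_\omega(t)-y|\leq h\}$ onto $[y-h,y+h]$, so this set has measure at least $2h/D$. Integrate with respect to $Q$ and apply Fatou's lemma.
\end{proof}

\section{Density bounds}

Let $B$ be a Borel set bounded away from zero, with $\lambda=\Pi(B)>0$. By \emph{selecting the jumps in $B$} we mean writing $\xi=\eta+S$, where $S$ is the sum of the jumps with size in $B$. The compound Poisson process $S$ has rate $\lambda$ and is independent of $\eta$.

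\subsection{From probabilities to densities}

\begin{proposition}\label{prop:onejump}
Suppose that $\Pi\neq0$. There are $c,\gamma,\eps>0$, depending only on $\Pi$, such that for all $y>0$ and $T\geq\gamma y$,
\[
 f_T(y)\geq c\,e^{-\kappa\gamma y}\,\Prob\Big(\sup_{s\leq\gamma y}|\xi_s|\leq\eps\Big)\,\Prob(I_T\leq\eps y).
\]
\end{proposition}

\begin{proof}
Select the jumps in a set $B$ of the form $[a,A]$ or $[-A,-a]$, with $0<a<A<\infty$ and $\Pi(B)>0$. Put $\gamma=e^{a/2}$ in the first case and $\gamma=e^{-a/2}$ in the second, and let $R=\gamma y$. For $x\in B$, one of the numbers $R$ and $e^{-x}R$ is at least $e^{a/2}y$, and the other is at most $e^{-a/2}y$. Choose $\eps$ so that
\begin{equation}\label{eq:eps}
 0<\eps<a/2\qquad\text{and}\qquad e^\eps\big(e^{-a/2}+\eps e^A\big)<1 .
\end{equation}
On $\{\zeta>R\}$ we have $I_T=I_R+e^{-\xi_R}I'$, where $I'$ is independent of the past and distributed as $I_{T-R}$. Impose the following conditions:
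\begin{itemize}
\item $\zeta>R$, and $S$ has exactly one jump in $[0,R]$, at time $t$ and of size $x$;
\item $\sup_{s\leq R}|\eta_s|\leq\eps$;
\item $I'\leq\eps y$.
\end{itemize}
Under the first condition, $(t,x)$ has distribution $e^{-(\kappa+\lambda)R}\,\dd t\,\Pi(\dd x)$ on $[0,R]\times B$, and $I_T$ equals
\[
 F(t)=\int_0^te^{-\eta_s}\,\dd s+e^{-x}\int_t^Re^{-\eta_s}\,\dd s+e^{-x-\eta_R}I' .
\]
This function is $e^{A+\eps}$-Lipschitz. One of $F(0)$ and $F(R)$ is at least $e^{a/2-\eps}y>y$, and the other is at most $e^\eps(e^{-a/2}+\eps e^A)y<y$. Proposition~\ref{prop:cross} gives
\[
 f_T(y)\geq\lambda e^{-A-\eps}\,e^{-\kappa R}\,e^{-\lambda R}\,\Prob\Big(\sup_{s\leq R}|\eta_s|\leq\eps\Big)\,\Prob(I_{T-R}\leq\eps y).
\]
Since $2\eps<a$, a path confined to $[-\eps,\eps]$ has no jump in $B$. Therefore
\[
 e^{-\lambda R}\,\Prob\Big(\sup_{s\leq R}|\eta_s|\leq\eps\Big)=\Prob\Big(\sup_{s\leq R}|\xi_s|\leq\eps\Big).
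\]
Finally, $I_{T-R}\leq I_T$.
\end{proof}

When $\sigma>0$ another coordinate is available. Let $\sigma W$ be the Brownian part of $\xi$. For finite $R$ we may write
\begin{equation}\label{eq:bridge}
 \xi_s=\eta_s+Gs/R,\qquad\text{for }0\leq s\leq R,
\end{equation}
where $G=\sigma W_R$ is centred normal with variance $\sigma^2R$ and independent of $(\eta_s)_{s\leq R}$.

\begin{proposition}\label{prop:gauss}
If $\sigma>0$ and $\kappa=0$, then $f_T(y)\geq e^{-8/(\sigma^2y)}\,\Prob(I_T\leq y)$ for all small $y$.
\end{proposition}

\begin{proof}
Use \eqref{eq:bridge} with $R=y$. Then $I_T=F(G)$, where
\[
 F(g)=\int_0^ye^{-\eta_s-gs/y}\,\dd s+e^{-\eta_y-g}I'
\]
and $I'$ is an independent copy of $I_{T-y}$. Impose $\sup_{s\leq y}|\eta_s|\leq\log2$ and $I'\leq y$. For small $y$ this has probability at least $\frac12\Prob(I_T\leq y)$. We then have
\[
 F(4)\leq2y\big(\tfrac14+e^{-4}\big)<y<\tfrac18(e^4-1)y\leq F(-4).
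\]
On $[-4,4]$, for small $y$, we have $|F'|\leq4e^4y\leq1$, and the density of $G$ is at least $2e^{-8/(\sigma^2y)}$. Apply Proposition~\ref{prop:cross}.
\end{proof}

\subsection{Small values}

In this subsection $\kappa=0$. We begin by showing that the horizon has little effect on small values.

\begin{proposition}\label{prop:horizon}
Suppose that $\psi(q)<\infty$ for all $q>0$. There is a L\'evy process $\widetilde\xi$ satisfying \eqref{eq:standing}, with the same positive jumps as $\xi$ and with exponent $\widetilde\psi(q)=\psi(q)+O(q)$ as $q\to\infty$, such that $\widetilde I=\int_0^\infty e^{-\widetilde\xi_t}\,\dd t$ satisfies
\[
 c\,\Prob(\widetilde I\leq cy)\leq\Prob(I_T\leq y)\leq C\,\Prob(\widetilde I\leq Cy),\qquad\text{for }y>0 .
\]
\end{proposition}

\begin{proof}
If $T=\infty$, then $\xi$ drifts to $+\infty$ and $\E(\xi_1^+)<\infty$. So \eqref{eq:standing} holds, and we take $\widetilde\xi=\xi$.

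If $T<\infty$, obtain $\widetilde\xi$ by deleting the jumps below $-1$ and adding a drift $d\geq0$ that makes the mean positive. With positive probability, independently of $\widetilde\xi$, no jump is deleted before time $T$. On that event $I_T\leq e^{dT}\widetilde I$, which gives the first inequality.

For the second, let $\tau=\inf\{t:e^{-\widetilde\xi_t}\leq2y/T\}$. Since $\widetilde\xi\geq\xi$, the event $\{I_T\leq y\}$ is contained in
\[
 E=\Big\{\tau<T,\ \int_0^\tau e^{-\widetilde\xi_t}\,\dd t\leq y\Big\}.
\]
Choose $M$ with $\Prob(\widetilde I\leq M)\geq1/2$. The strong Markov property at $\tau$ gives $\Prob(\widetilde I\leq y+2My/T)\geq\Prob(E)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Write $P(y)=\Prob(I_T\leq y)$, and fix $y_0$ with $P(y_0)>0$. Let $0<a<a'<b$, and select the jumps in $[a',\infty)$. Choose $0<\eps<a'-a$, and then $\delta>0$ so small that
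\[
 e^\eps(\delta+e^{a-a'})\leq1\qquad\text{and}\qquad\Prob\Big(\sup_{s\leq\delta y_0}|\eta_s|\leq\eps\Big)\geq\frac12 .
\]
Let $y\leq y_0$ and $R=\delta y$. We have $I_T\leq I_R+e^{-\xi_R}I'$, where $I'$ is a copy of $I_T$ independent of the path up to time $R$. If $S$ jumps before $R$, $\sup_{s\leq R}|\eta_s|\leq\eps$ and $I'\leq e^ay$, then $I_T\leq y$. Hence
\[
 P(y)\geq cy\,P(e^ay),\qquad\text{for }y\leq y_0 .
\]
Put $y=e^{-u}$ and iterate $m=\lceil a^{-1}\log(y_0/y)\rceil$ times. This gives
\[
 \log P(e^{-u})\geq-mu+\frac{am^2}2-O(m)=-\frac{u^2}{2a}-O(u).
\]
Letting $a\uparrow b$ proves the lower bound for $P$.

The upper bound is trivial if $b=\infty$. If $b<\infty$, then Proposition~\ref{prop:horizon} applies, and the L\'evy--Khintchine formula gives $\widetilde\psi(k)\leq Ce^{bk}$ for $k\geq1$. By \eqref{eq:BY}, $\E(\widetilde I^{-n})\leq C^ne^{bn^2/2}$. Markov's inequality with $n=\lceil u/b\rceil$ yields $\log P(e^{-u})\leq-u^2/(2b)+O(u)$.

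Proposition~\ref{prop:onejump} gives $f_T(y)\geq cP(\eps y)$ for small $y$, with the $\eps$ of that proposition. In the other direction, $\int_{y/2}^yf_T\leq P(y)$, so $f_T\leq4P(y)/y$ at some point of $[y/2,y]$. These two facts prove the statement about $f_T$.
\end{proof}

\begin{proposition}\label{prop:specneg}
Suppose that $\xi$ has no positive jumps and that $\psi(n)/n\to\infty$. Then
\[
 \Prob\big(I_T\leq Cn/\psi(n)\big)\geq e^{-Cn},\qquad\text{for all large }n .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:horizon} we may assume \eqref{eq:standing} and $T=\infty$. Put $\mu=\E(\xi_1)$ and $\varphi(q)=\psi(q)/q$. By convexity, $\varphi$ is non-decreasing and at least $\mu$. On the other hand,
\[
 \frac{\varphi(q)}q=\frac\mu q+\frac{\sigma^2}2+\int_{(-\infty,0)}x^2\int_0^1(1-w)e^{wqx}\,\dd w\,\Pi(\dd x)
\]
is non-increasing. Let $M_n=\E(I_\infty^{-n})$. From \eqref{eq:BY} and $\varphi(n)\leq n\varphi(1)$ we get
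\[
 M_n\geq\mu\,\varphi(n)^{n-1}\frac{n!}{n^n}\geq(c\varphi(n))^n
 \qquad\text{and}\qquad
 M_{2n}\leq\varphi(2n)^{2n}\leq(2\varphi(n))^{2n}.
\]
The Paley--Zygmund inequality now gives $\Prob(I_\infty^{-n}\geq M_n/2)\geq M_n^2/(4M_{2n})\geq e^{-Cn}$. On this event $I_\infty\leq C/\varphi(n)$.
\end{proof}

\subsection{Large values on a finite horizon}

In this subsection $\kappa=0$ and $T<\infty$.

\begin{proposition}\label{prop:lognormal}
If $\sigma>0$ or $\Pi((-\infty,0))>0$, then $f_T(y)\geq\exp(-C\log^2y)$ for all large $y$.
\end{proposition}

\begin{proof}
In each case we decompose $\xi$ and impose $\sup_{s\leq T}|\eta_s|\leq K$, with $K$ fixed so that this event has positive probability.

If $\sigma>0$, use \eqref{eq:bridge} with $R=T$, and let $F(g)=\int_0^Te^{-\eta_s-gs/T}\,\dd s$. For large $y$,
\[
 F(0)\leq Te^K<y<\tfrac12Te^{-K}y^{3/2}\leq F(-3\log y).
\]
On $[-3\log y,0]$ the function $F$ is $Te^Ky^3$-Lipschitz, and the density of $G$ is at least $\exp(-C\log^2y)$. Proposition~\ref{prop:cross} gives the claim.

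If there are negative jumps, select those in some $[-A,-a]$ with $0<a<A<\infty$. Put $m=\lceil2a^{-1}\log y\rceil$ and $\delta=e^{-mA}$. Require that $S$ have exactly $m$ jumps in $[0,T]$, the first at a time $t\in[0,T-\delta]$ and the others in $(t,t+\delta]$. Fix $\eta$, the jump sizes and the offsets from $t$, and let $F(t)$ be the resulting value of $I_T$. For large $y$,
\[
 F(T-\delta)\leq e^K(T+1)<y<e^{-K}(T-\delta)e^{ma}\leq F(0).
\]
Shifting $t$ by $h$ changes the integrand on a set of measure at most $mh$, so $F$ is $me^{K+mA}$-Lipschitz. The ordered offsets range over a set of volume $\delta^{m-1}/(m-1)!$. By Proposition~\ref{prop:cross},
\[
 f_T(y)\geq c\,e^{-\lambda T}\frac{\lambda^m\delta^{m-1}}{(m-1)!}\cdot\frac1{me^{K+mA}}\geq e^{-Cm^2}.\qedhere
\]
\end{proof}

The remaining case is the one in which the horizon matters. Write $\chi(s)=\psi(-s)$.

\begin{proposition}\label{prop:esscher}
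Suppose that $\sigma=0$, that $\xi$ has no negative jumps, and that $\chi(s)/s\to\infty$ as $s\to\infty$. There are $c_0,C>0$ such that, for all large $s$ and with $v=\chi'(s)$,
\[
 -\log f_T\big(c_0e^{Tv}/v\big)\leq T\big(sv-\chi(s)\big)+C(s+v).
\]
\end{proposition}

\begin{proof}
The process is not a pure drift, so it has positive jumps. By convexity, $v\geq\chi(s)/s\to\infty$. Let $\gamma$ and $\eps$ be as in Proposition~\ref{prop:onejump}, and put
\[
 K=\sqrt{2T\chi''(1)},\qquad L=2\gamma e^{2K},\qquad t=T-\frac Lv,\qquad y=\frac{2e^{K+vt}}v .
\]
Thus $y=c_0e^{Tv}/v$ with $c_0=2e^{K-L}$, and $t>0$ for large $s$. Consider the event
\[
 E=\Big\{\sup_{w\leq t}|\xi_w+vw|\leq K\Big\}.
\]
Under the Esscher measure with density $\exp(-s\xi_t-t\chi(s))$, the process $(\xi_w+vw)_{w\leq t}$ is a centred L\'evy process. Its variance per unit time is $\chi''(s)=\int x^2e^{-sx}\,\Pi(\dd x)$, which is at most $\chi''(1)$ for $s\geq1$. By Kolmogorov's inequality, $E$ has probability at least $1/2$ under this measure. Undoing the change of measure, and using $sv-\chi(s)\geq0$, we find
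\begin{equation}\label{eq:tube}
 \Prob(E)\geq\tfrac12\exp\big(-T(sv-\chi(s))-Ks\big).
\end{equation}

On $E$ we have $I_t\leq e^{K+vt}/v=y/2$. Therefore $z=(y-I_t)e^{\xi_t}$ satisfies
\[
 1/v\leq z\leq2e^{2K}/v,\qquad\text{and so}\qquad\gamma z\leq L/v=T-t .
\]
Apply Proposition~\ref{prop:onejump} with horizon $T-t$, and then Theorem~\ref{thm:constant}. On $E$, for large $s$, this gives
\[
 f_{T-t}(z)\geq c\,\Prob\Big(\sup_{w\leq L/v}|\xi_w|\leq\eps\Big)\,\Prob(I_T\leq\eps/v)\geq\exp(-C\log^2v).
\]
The Markov property at time $t$ and Fatou's lemma now yield
\[
 f_T(y)\geq\E\big(e^{\xi_t}f_{T-t}(z)\1_E\big)\geq\exp\big(-K-Tv-C\log^2v\big)\,\Prob(E).
\]
Together with \eqref{eq:tube}, this proves the claim.
\end{proof}

\section{Proof of the main result}

We first deal with the moments. The conditions for finiteness are of a standard kind, see \cite{BY05,MS25}, and we include a short proof.

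\begin{proposition}\label{prop:moments}
The conditions for finite moments in Corollary~\ref{cor:explicit} are necessary and sufficient. When they hold, $0<N(p)<\infty$ for all $p$ with the sign of $r$, and
\begin{equation}\label{eq:minkowski}
 \E(I_T^p)\leq N(p)^p,\qquad\text{for all such $p$ outside }(0,1).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the conditions hold. Then $N(p)$ is clearly finite if $T<\infty$. If $T=\infty$, it equals $|p|/\psi(|p|)$ in case (i), where \eqref{eq:standing} holds, and $p/\phi(p)$ in case (ii). Let $w(t)$ be the integrand in $N(p)$. Jensen's inequality for the convex function $x^p$ and the probability measure $w(t)\,\dd t/N(p)$ on $(0,T)$ gives
\[
 \E\Big(\Big(\frac{I_T}{N(p)}\Big)^p\Big)\leq\int_0^T\E\Big(\Big(\frac{e^{-\xi_t}\1_{\{t<\zeta\}}}{w(t)}\Big)^p\Big)\frac{w(t)}{N(p)}\,\dd t=1 .
\]
This proves \eqref{eq:minkowski} and sufficiency.

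For necessity, recall that $\psi(q)<\infty$ if and only if $\int_{|x|\geq1}e^{qx}\,\Pi(\dd x)<\infty$ \cite[Theorem~25.17]{Sat99}. Suppose first that all negative moments are finite. Then $\kappa=0$, because otherwise early killing gives $\Prob(I_T\leq y)\geq cy$ for small $y$. If there are jumps in $[1,\infty)$, select them, and let $\tau$ and $x$ be the time and size of the first one. We have $I_T\leq I_\tau+e^{-\xi_\tau}I'$, with $I'$ a copy of $I_T$ independent of the past. If $\tau\leq e^{-x}$, $\sup_{s\leq\tau}|\eta_s|\leq K$ and $I'\leq K$, then $I_T\leq Ce^{-x}$. Taking $K$ large, we get
\[
 \E(I_T^{-q})\geq c\int_{[1,\infty)}e^{(q-1)x}\,\Pi(\dd x),\qquad\text{for }q>0,
\]
with $c$ depending on $q$. So $\psi$ is finite on $(0,\infty)$.

Suppose next that all positive moments are finite. If there are jumps in $(-\infty,-1]$, select them, define $\tau$ and $x$ as before, and put $R=(T\wedge1)/2$. On $\{\tau\leq R,\ \zeta>2R\}$,
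\[
 I_T\geq e^{-\eta_\tau-x}\int_0^Re^{-(\xi_{\tau+s}-\xi_\tau)}\,\dd s .
\]
By independence, $\E(I_T^q)\geq c\int_{(-\infty,-1]}e^{-qx}\,\Pi(\dd x)$. Hence $\psi(-q)<\infty$ for all $q>0$. If also $T=\infty$, the Markov property at time $1$ gives $\E(I_\infty^q)\geq e^{\psi(-q)-\kappa}\,\E(I_\infty^q)$. Thus $\E(e^{-q\xi_1})\leq e^\kappa$ for every $q>0$. This forces $\xi_1\geq0$ a.s., and so $\xi$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}]
By \eqref{eq:minkowski}, the divergence of $\sum N(rn)^{-r/2}$ implies Carleman's condition, which implies determinacy \cite{Lin17}.

By convexity of $\psi$, the function $s\mapsto N(rs)^{-r/2}$ is non-increasing on $(0,\infty)$. The integral test therefore allows us to replace $N(rn)$ in the series by $N(\pm n)$, where $\pm$ is the sign of $r$. In the three cases of the corollary we have, respectively,
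\[
 N(-n)\asymp\Big(1\vee\frac{\psi(n)}n\Big)^{-1},\qquad N(n)=\frac n{\phi(n)},\qquad N(n)\asymp\frac{e^{T\theta_n}}{\theta_n}.
\]
So the series in the theorem and in the corollary converge together. We assume from now on that they converge, and we verify the hypothesis of Proposition~\ref{prop:krein}. In each case, $\nu$ is the function in \eqref{eq:inverse}, with $n_0$ large.

\smallskip
\emph{Case (i).} If $\xi$ has positive jumps, Theorem~\ref{thm:constant} gives $-\log f_T(e^{-u})\leq Cu^2$, which is admissible. Suppose that it has none. Convergence of the series implies $\psi(n)/n\to\infty$, so Proposition~\ref{prop:specneg} applies. Given $\eps>0$, put $w_n=\log(\eps\psi(n)/(Cn))$, with $C$ from that proposition. Then $\nu$ is $\rho$-admissible, and
\[
 -\log\Prob(I_T\leq\eps e^{-u})\leq C\nu(u).
\]
If $\Pi\neq0$, Proposition~\ref{prop:onejump} gives $-\log f_T(e^{-u})\leq C\nu(u)+C$ for large $u$. If $\Pi=0$, then $\sigma>0$ and $\psi(n)/n\asymp n$. Convergence of the series then means that $\rho>2$, so $e^u$ is $\rho$-admissible. Proposition~\ref{prop:gauss} gives $-\log f_T(e^{-u})\leq C\nu(u)+Ce^u$.

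\smallskip
\emph{Case (ii).} Write $\phi(q)=\kappa+dq+\int(1-e^{-qx})\,\Pi(\dd x)$. Convergence of the series forces $d=0$. If $\Pi=0$, then $I_\infty=\zeta$ and $r>2$, and $-\log f_\infty(e^u)=\kappa e^u-\log\kappa$ has an admissible bound.

Let $\Pi\neq0$, and take $\gamma$ and $\eps$ from Proposition~\ref{prop:onejump}. Since $1-e^{-z}\geq(z\wedge1)/2$,
\[
 \kappa+\Pi((1/n,\infty))\leq2\phi(n)\qquad\text{and}\qquad\int_{(0,1/n]}x\,\Pi(\dd x)\leq\frac{2\phi(n)}n .
\]
Let $R\leq\eps n/(4\phi(n))$. With probability at least $e^{-\eps n/2}$, there is no killing and no jump larger than $1/n$ before time $R$. The sum of the other jumps up to time $R$ is independent of this event and has mean at most $\eps/2$. By Markov's inequality,
\[
 e^{-\kappa R}\,\Prob(\xi_R\leq\eps)\geq\tfrac12e^{-\eps n/2}.
\]
Put $w_n=\log(\eps n/(4\gamma\phi(n)))$, so that $\nu$ is $r$-admissible. For large $u$ we have $\Prob(I_\infty\leq\eps e^u)\geq1/2$. Proposition~\ref{prop:onejump}, with $R=\gamma e^u$ and $n=\nu(u)$, then gives $-\log f_\infty(e^u)\leq C\nu(u)+C$.

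\smallskip
\emph{Case (iii).} The law of $I_T$ dominates $e^{-\kappa T}$ times the law without killing, and $\theta_n$ does not involve $\kappa$. We may therefore take $\kappa=0$. If $\sigma>0$ or $\xi$ has negative jumps, Proposition~\ref{prop:lognormal} gives the admissible bound $Cu^2$.

Otherwise Proposition~\ref{prop:esscher} applies, because convergence of the series implies $\theta_n\to\infty$. The function $\chi'$ is smooth and increases strictly to infinity. For $u\geq u_0$, with $u_0$ large, the equations
\[
 u=Tv-\log v+\log c_0\qquad\text{and}\qquad v=\chi'(s)
\]
define increasing functions $v(u)$ and $s(u)$, with $v'(u)\leq2/T$. The derivative of $sv-\chi(s)$ with respect to $u$ is $s(u)v'(u)$. Hence, for large $u$,
\[
 -\log f_T(e^u)\leq C\Big(u+s(u)+\int_{u_0}^us(w)\,\dd w\Big).
\]
It remains to see that $s(\cdot)$ is $r$-admissible. Put $w_n=T\theta_n-\log\theta_n+\log c_0$, so that $\sum e^{-rw_n/2}<\infty$. If $n$ is large and $u_0\leq u\leq w_n$, then
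\[
 v(u)\leq\theta_n=\chi(n)/n\leq\chi'(n),
\]
and so $s(u)\leq n$. Thus $s\leq\nu$, and \eqref{eq:inverse} completes the proof.
\end{proof}

\section{Marginals of the self-similar process}

Krein's criterion cannot be applied to a discrete law, so we use two other classical facts. First, a law $\mu$ with finite moments is indeterminate among laws on $\mathbb R$ if and only if
\begin{equation}\label{eq:eval}
 |p(\mathrm i)|^2\leq C\int|p|^2\,\dd\mu,\qquad\text{for all polynomials }p;
\end{equation}
see \cite[Chapter~2]{Akh65}. Second, a law on $[0,\infty)$ with no atom at zero is determinate on $[0,\infty)$ if and only if it is determinate on $\mathbb R$; see \cite[Chapter~8]{Sch17}.

\begin{proof}[Proof of Theorem~\ref{thm:pssmp}]
By scaling we may take $x=1$. Suppose that $\xi$ has positive jumps, and let $r>1/2$. Choose $0<a<A<2ra$ with $\Pi([a,A])>0$, and select the jumps in $[a,A]$. Let $s_k$ be the value of $S$ after $k$ jumps, and let $e_k$ be the time it spends there. The $e_k$ are independent exponential variables of rate $\lambda$. They are also independent of the $\sigma$-field $\mathcal G$ generated by $\eta$ and $(s_k)$.

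Put $\eps=a/4$. Choose $\delta>0$ so that $\delta e^\eps<t$ and the event $\Omega_0=\{\sup_{s\leq2\delta}|\eta_s|\leq\eps\}$ has positive probability. For $k\geq1$, let
\[
 E_k=\big\{e_j\leq\delta e^{-jA}/k\ \text{ for }0\leq j<k,\ \ e_k>\delta\big\}.
\]
Then $\Prob(E_k)\geq\pi_k$, where $\pi_k=(c/k)^ke^{-Ak^2/2}$. On $\Omega_0\cap E_k$, the $k$th selected jump occurs by time $\delta$. At that moment the clock $\int_0^\cdot e^{\xi_s}\,\dd s$ is at most $\delta e^\eps<t$. A time $\delta$ later it is at least $\delta e^{ka-\eps}$, which exceeds $t$ for all $k\geq k_0$, say. For such $k$, therefore,
\[
 Z_t^r\in J_k=\big[e^{r(s_k-\eps)},e^{r(s_k+\eps)}\big]\qquad\text{on }\Omega_0\cap E_k .
\]
The intervals $J_k$ are disjoint and $\mathcal G$-measurable. Given a polynomial $p$, let $z_k$ minimise $|p|$ on $J_k$. Then
\begin{equation}\label{eq:nodes}
 \sum_{k\geq k_0}\pi_k|p(z_k)|^2\leq\E\big(|p(Z_t^r)|^2\,\big|\,\mathcal G\big)\qquad\text{on }\Omega_0 .
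\end{equation}

Lagrange interpolation at the nodes $z_{k_0},\dots,z_{k_0+\deg p}$ gives
\[
 p(\mathrm i)=\sum_k\ell_kp(z_k),\qquad\text{where}\quad\ell_k=\prod_{j\neq k}\frac{1-\mathrm i/z_j}{1-z_k/z_j}.
\]
We have $z_j\geq e^{ra(j-1/4)}$, and $z_k/z_j\geq e^{ra(k-j-1/2)}$ for $j<k$. So the products $\prod_j(1+1/z_j)$ and $\prod_{j\neq k}(1-e^{-|\log(z_k/z_j)|})^{-1}$ are bounded by a deterministic constant that does not depend on $p$ or $k$. It follows that
\[
 |\ell_k|\leq C\prod_{k_0\leq j<k}\frac{z_j}{z_k}\leq Ce^{-ra(k-k_0)^2/2}.
\]
Since $A<2ra$, the sum $\sum_k|\ell_k|^2/\pi_k$ is also bounded by such a constant. By the Cauchy--Schwarz inequality and \eqref{eq:nodes}, $|p(\mathrm i)|^2\leq C\,\E(|p(Z_t^r)|^2\mid\mathcal G)$ on $\Omega_0$. Integrating over $\Omega_0$ gives \eqref{eq:eval} for the law of $Z_t^r$, which is therefore indeterminate. The case $r=1$, together with the result of \cite{BY02}, gives the stated equivalence.

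Finally, let $\xi$ be a standard Poisson process and $0<r\leq1/2$. The process $Z$ waits at $e^j$ for an exponential time of rate $e^{-j}$. Bounding each exponential density by its rate, we get
\[
 \Prob(Z_t\geq e^l)\leq\frac{t^l}{l!}\,e^{-l(l-1)/2},\qquad\text{for }l\geq1 .
\]
The polynomial $p_k(z)=\prod_{j=0}^{k-1}(1-ze^{-rj})$ satisfies $|p_k(\mathrm i)|\geq1$ and vanishes at $e^{rl}$ for $0\leq l<k$. For $l\geq k$ we have $p_k(e^{rl})^2\leq e^{rl(l+1)}\leq e^{l(l+1)/2}$. Consequently,
\[
 \E\big(p_k(Z_t^r)^2\big)\leq\sum_{l\geq k}\frac{(et)^l}{l!}\longrightarrow0,\qquad\text{as }k\to\infty .
\]
Thus \eqref{eq:eval} fails, and $Z_t^r$ is determinate.
\end{proof}

\end{document}
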